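\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\Qe}{\mathcal{O}_\epsilon}
\newcommand{\tp}{\tilde\psi}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Iion}{I_{\rm ion}}
\newcommand{\Xtr}{X_{\rm tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Hodgkin--Huxley membrane equation as a singular limit of ion transport through an array of thin channels}
\author{Claude}
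\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck system for any number of ion species in two electrolytes separated by a dielectric membrane with periodically arranged, charged and voltage-gated channels. The Debye length, the thickness of the membrane, and the size and conductivity of the channels are all of order $\eps$. We prove that, on the time scale of the membrane potential, the electrolytes become ohmic conductors as $\eps\to0$, and that the current between them is the sum of a capacitive and an ionic part. Both parts are determined by a nonlinear cell problem at each point of the membrane. The error is $O(\eps^{1/4})$ for every weak solution with well-prepared data, as long as the limit solution exists. If the ions are sufficiently dilute inside the channels, the limit solution exists on any prescribed time interval, and the interface law reduces to an equation of Hodgkin--Huxley type with Goldman--Hodgkin--Katz currents.
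\end{abstract}

\section{Introduction}

This paper is concerned with the transport of ions between two electrolytes $\Oe^-$ and $\Oe^+$, the interior and the exterior of a cell. They are separated by a dielectric membrane and communicate through a periodic array of channels $\Oe^*$. The ions obey the Poisson--Nernst--Planck (PNP) system both in the electrolytes and in the channels. The thickness of the membrane, the size and spacing of the channels, and the Debye length are of the same order $\eps$. The conductivity of the channels has the critical order $\eps$ studied by Gahn and Neuss-Radu \cite{GN}, and it is modulated by gating variables which respond to the local voltage. Our goal is to find and justify the law which replaces the membrane as $\eps\to0$.

In electrophysiology this law is a postulate. Following Hodgkin and Huxley \cite{HH}, one treats the electrolytes as ohmic conductors with potentials $\Phi^\pm$, and the membrane $\Sigma$ as a capacitor in parallel with ionic conductances:
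\begin{equation}\label{intro}
-\sigma^\pm\partial_n\Phi^\pm=C_m\,\partial_tv+\sum_ig_i\,(v-v_i^{\rm eq}),\qquad v=\Phi^--\Phi^+\quad\text{on }\Sigma .
\end{equation}
The cable equation, the cell-by-cell (EMI) model and the bidomain model all rest on \eqref{intro}. A single channel, on the other hand, is commonly described by the PNP system. We prove the passage from the second description to the first. The limit is a two-scale problem in which a PNP system in the reference channel is coupled to two Poisson--Boltzmann layers. When the ions are dilute inside the channels, it reduces to \eqref{intro}, with formulas for $C_m$ and $g_i$ in terms of the microstructure.

Three singular limits take place at once: the homogenization of the channels, the collapse of the membrane, and the quasi-neutral limit. The Debye layers have amplitude of order one and oscillate along the membrane. Moreover, we have neither uniqueness nor boundedness for the microscopic solutions, so the compactness argument of \cite{GN}, which compares a solution with its shifts, is not at our disposal. We use a relative free energy instead. The quadratic error caused by the drift then grows at the rate $\eps^{-1}$ in diffusive time, which is exactly the rate at which the membrane charges. The comparison state has to reproduce the total current, ionic plus displacement, to order $\eps$, while the individual ionic fluxes may be inaccurate in a layer of width $\sqrt\eps$.

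Effective transmission conditions for uncharged solutes were derived in \cite{NJ07} for thin layers, and in \cite{BGN,GN} for channels. Ion transport is singled out in \cite{GN} as a harder problem. Neuss-Radu and J\"ager announced an effective model for it in which the PNP system persists on both sides of the membrane \cite{NJ}. The closest work on the limit of small Debye length is that of Mori \cite{Mori}; see also \cite{Ric,SCH}. Mori identified the time scale used here and the layer of width $\sqrt\eps$, and he obtained electroneutral and cable models by formal matched asymptotics, with channel currents prescribed as boundary data. Rigorous quasi-neutral limits such as \cite{GLMS,ZZ} do not involve a permeable membrane. Homogenization results for the PNP system such as \cite{RMK,Bha} concern bulk porous media, and \cite{EL,LW} treat one channel with given values at its ends. The rigorous results on cells and tissues in \cite{MM,PSC,JMPR} start from a law like \eqref{intro}. To our knowledge, no such law has previously been derived with proof from the PNP system with resolved channels.

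The relative entropy and modulated energy methods go back to Yau \cite{Yau} and Brenier \cite{Bre}. For their use in weak--strong uniqueness see \cite{Fis}, where large concentrations are also cut off, and \cite{JM}. The weighting potential in Section~\ref{secMacro} is a screened version of the Ramo--Shockley construction, cf.\ \cite{NPGE}.

Section~\ref{secMicro} introduces the microscopic model and proves existence and the relative energy estimate. Section~\ref{secMacro} formulates and solves the macroscopic model, and Section~\ref{secDer} derives it. Section~\ref{secHH} treats dilute channels.

\subsection{Highlights and original contributions}
\begin{enumerate}[label=-]
\item Global weak solutions of the microscopic model and a relative energy estimate valid for all of them, see Proposition~\ref{propEx} and Lemma~\ref{lemRel};
\item An effective membrane model with a fully nonlinear PNP cell problem, and its local well-posedness for large data, see Theorem~\ref{thmWP};
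\item Convergence at the rate $\eps^{1/4}$ of the membrane voltage, the potentials, the concentrations and all ionic fluxes, in any dimension and without smallness of voltages or charges, see Theorem~\ref{thmMain};
\item Derivation of \eqref{intro} on arbitrary time intervals for dilute channels, see Theorem~\ref{thmHH}. The Goldman--Hodgkin--Katz formula \cite{Gol,HK} is a special case, see Remark~\ref{remEnd}.
\end{enumerate}

\section{The microscopic model}\label{secMicro}

Let $n\ge2$, $H>0$ and $\eps^{-1}\in\mathbb N$. We write $x=(\x,x_n)$ and $\partial_n=\partial_{x_n}$. Let $\Sigma$ and $Y$ be two copies of the torus $\R^{n-1}/\Z^{n-1}$. The strip $Z^\infty=Y\times\R$ is divided into the reference membrane and two baths,
\[
Z=Y\times(-1,1),\qquad B^\pm=\{y\in Z^\infty:\pm y_n>1\}.
\]
The open set $Z^*\subset Z$ consists of finitely many channels with disjoint closures, which do not meet the lateral faces of $(0,1)^{n-1}\times(-1,1)$. Each channel joins the two baths, has a smooth lateral boundary, and is a vertical cylinder near $y_n=1$ and near $y_n=-1$. We write $N$ for the lateral boundary of $Z^*$, and $S^\pm$ for its mouths in $\{y_n=\pm1\}$.

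For a function $f(\x,y)$ we put $f^\eps(x)=f(\x,x/\eps)$. The microscopic domains are
\[
\Qe=\Sigma\times(-H-\eps,H+\eps),\quad \Oe^\pm=\{x\in\Qe:\pm x_n>\eps\},\quad \Oe^*=\{x\in\Qe:x/\eps\in Z^*\}.
\]
The ions occupy the Lipschitz domain $\Oe$ formed by $\Oe^+$, $\Oe^-$, $\Oe^*$ and the mouths. Functions on $\Omega^+=\Sigma\times(0,H)$ and $\Omega^-=\Sigma\times(-H,0)$ are regarded as functions on $\Oe^\pm$ by a vertical shift. The cubes $\eps((0,1)^{n-1}+k)\subset\Sigma$, $k\in\Z^{n-1}$, are called cells.

\subsection{The equations}

There are $M$ species with valences $z_i$. Let $\beta\in(0,1]$ be the partition coefficient between channel and bath, and put $b=1$ in $B^\pm$, $b=\beta$ in $Z^*$, and $b=0$ elsewhere. The concentration of species $i$ is $b^\eps u_{\eps,i}$. The activities $u_{\eps,i}$, the potential $\phi_\eps$ and the gating variables $w_\eps(t,\x)\in\R^d$ solve
\begin{subequations}\label{micro}
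\begin{align}
\tfrac1\eps b^\eps\partial_tu_{\eps,i}+\nabla\cdot J_{\eps,i}&=0,\quad J_{\eps,i}=-K_{\eps,i}(\nabla u_{\eps,i}+z_iu_{\eps,i}\nabla\phi_\eps)&&\text{in }\Oe,\label{NP}\\
-\eps^2\nabla\cdot(\kappa^\eps\nabla\phi_\eps)&=b^\eps\sum_iz_iu_{\eps,i}+\rho^\eps&&\text{in }\Qe,\label{Poi}\\
\partial_tw_\eps&=G(V_\eps,w_\eps)&&\text{on }\Sigma,\label{gate}
\end{align}
\end{subequations}
with $J_{\eps,i}\cdot\nu=0$ on $\partial\Oe$ and $\partial_n\phi_\eps=0$ on $\partial\Qe$. Here
\[
K_{\eps,i}=D_i^\pm\ \text{ in }\Oe^\pm,\qquad K_{\eps,i}=\eps K_i(x/\eps,w_\eps)\ \text{ in }\Oe^*.
\]
The membrane voltage $V_\eps$ is, on each cell, the average of $\phi_\eps(\cdot,-\eps)-\phi_\eps(\cdot,\eps)$ over that cell. The unit of time is $\eps$ times the bulk diffusion time, which is the membrane potential time scale of \cite{Mori}. For $\beta=1$ the equation in the channels has exactly the scaling of \cite{GN}.

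\subsubsection{Assumptions on the data}
\begin{enumerate}[label=(A\arabic*)]
\item We have $z_i\ne0$ and $D_i^\pm>0$. Bath concentrations $c_i^\pm>0$ with $\sum_iz_ic_i^\pm=0$ are given, so valences of both signs occur. We put $\sigma^\pm=\sum_iz_i^2D_i^\pm c_i^\pm$.
\item The permittivity $\kappa:Z^\infty\to\R$ is uniformly continuous and lies between two positive constants. The permanent charge $\rho\in L^\infty(Z^\infty)$ vanishes outside $Z$.
\item The functions $K_i:\overline{Z^*}\times\R^d\to\R$ and $G:\R\times\R^d\to\R^d$ are smooth, bounded and Lipschitz, and $\inf K_i>0$.
\item The initial values satisfy $\log u^0_{\eps,i}\in L^\infty(\Oe)$, the total initial charge in \eqref{Poi} is zero, and $w_\eps^0$ is constant on each cell.
\end{enumerate}
Constants $C$ never depend on $\eps$ or on the microscopic solution. Before Section~\ref{secHH} they may depend on $\beta$.

\subsection{Weak solutions}

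The free energy is
\[
\mathcal F=\frac1\eps\sum_i\int_{\Oe}b^\eps(u_{\eps,i}\log u_{\eps,i}-u_{\eps,i})+\frac\eps2\int_{\Qe}\kappa^\eps|\nabla\phi_\eps|^2 .
\]
In the next definition $\Xi_i$ stands for $\sqrt{u_{\eps,i}}\,\nabla(\log u_{\eps,i}+z_i\phi_\eps)$.

\begin{definition}\label{defWeak}
A triple $(u_\eps,\phi_\eps,w_\eps)$ with the prescribed initial values is a weak solution on $[0,T]$ if the following holds.
\begin{enumerate}[label=(\roman*)]
\item $u_{\eps,i}\ge0$ is weakly continuous from $[0,T]$ to $L^1(\Oe)$. For every $t$, the function $\phi_\eps(t)\in H^1(\Qe)$ solves \eqref{Poi} with test functions in $H^1\cap L^\infty(\Qe)$. Equation \eqref{gate} holds.
\item $\log(1+u_{\eps,i})\in L^2(0,T;H^1(\Oe))$, and there are $\Xi_i\in L^2((0,T)\times\Oe)^n$ with
\[
(1+u_{\eps,i})\nabla\log(1+u_{\eps,i})+z_iu_{\eps,i}\nabla\phi_\eps=\sqrt{u_{\eps,i}}\,\Xi_i .
\]
\item With $J_{\eps,i}=-K_{\eps,i}\sqrt{u_{\eps,i}}\,\Xi_i$, for all $t$ and all $\zeta\in W^{1,1}(0,T;L^\infty(\Oe))\cap L^\infty(0,T;W^{1,\infty}(\Oe))$,
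\[
\frac1\eps\Big[\int_{\Oe}b^\eps u_{\eps,i}\zeta\Big]_0^t=\int_0^t\!\!\int_{\Oe}\frac1\eps b^\eps u_{\eps,i}\partial_t\zeta+J_{\eps,i}\cdot\nabla\zeta .
\]
\item $\mathcal F(t)+\sum_i\int_0^t\int_{\Oe}K_{\eps,i}|\Xi_i|^2\le\mathcal F(0)$ for all $t$.
\end{enumerate}
\end{definition}

\subsection{Existence and a relative energy estimate}

For $\mu\in L^\infty(\Oe)^M$ let $\phi[\mu]$ be the minimizer in $H^1(\Qe)$ of
\[
\int_{\Qe}\frac{\eps^2}2\kappa^\eps|\nabla\phi|^2-\rho^\eps\phi+b^\eps\sum_ie^{\mu_i-z_i\phi}.
\]
This functional is strictly convex, and it is coercive because valences of both signs occur. The minimizer is bounded, by Stampacchia's truncation argument, and depends smoothly on $\mu$, by the implicit function theorem. Together with $u_i[\mu]=e^{\mu_i-z_i\phi[\mu]}$ it solves \eqref{Poi}.

\begin{proposition}\label{propEx}
For every $T>0$ there is a weak solution on $[0,T]$.
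\end{proposition}
\begin{proof}
Fix $\eps$. Let $\phi^0$ be the initial potential. Then $\mu_i^0=\log u^0_{\eps,i}+z_i\phi^0$ is bounded and $u[\mu^0]=u_\eps^0$. Take increasing finite-dimensional spaces $\mathcal V_k$ with dense union in $C^1(\overline{\Oe})$, and $\mu^k(0)\in\mathcal V_k^M$ converging boundedly a.e.\ to $\mu^0$. With $u^k=u[\mu^k]$ and $\phi^k=\phi[\mu^k]$, we solve \eqref{gate} together with
\[
\frac d{dt}\int_{\Oe}\Big(\frac{b^\eps}\eps u_i^k+\frac1k\mu_i^k\Big)\zeta+\int_{\Oe}K_{\eps,i}u_i^k\nabla\mu_i^k\cdot\nabla\zeta=0\qquad(\zeta\in\mathcal V_k).
\]
This is an ordinary differential equation for $(\mu^k,w^k)$. Indeed, variations satisfy
\[
\sum_i\int b^\eps\dot u_i\dot\mu_i=\sum_i\int b^\eps\dot u_i^2/u_i+\eps^2\int\kappa^\eps|\nabla\dot\phi|^2\ge0,
\]
so the mass matrix is positive definite. Testing with $\mu_i^k$ shows that $\mathcal F+\frac1{2k}\|\mu^k\|_{L^2}^2$ decreases at the rate $\sum_i\int K_{\eps,i}|\Xi_i^k|^2$, where $\Xi_i^k=\sqrt{u_i^k}\,\nabla\mu_i^k$. Hence the solution is global, and $\mu^k/k\to0$ in $L^\infty(0,T;L^2)$.

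The energy bound makes $u^k(t)$ equi-integrable, and the equation gives equicontinuity in time against each fixed $\zeta$. Along a subsequence, $u^k(t)\rightharpoonup u(t)$ in $L^1$ uniformly in $t$, and $\Xi^k\rightharpoonup\Xi$ in $L^2$. Consequently $\nabla\phi^k(t)\rightharpoonup\nabla\phi(t)$ in $L^2$ for each $t$, and $w^k$ converges uniformly.

Identity (ii) holds for $u^k$, so $\log(1+u_i^k)$ and $\vartheta^k=u_i^k/(1+u_i^k)$ are bounded in $L^2(0,T;H^1)$. Let $\vartheta$ be a weak limit of $\vartheta^k$. A spatial mollification changes $\vartheta^k$ by a bounded function which is small in $L^2$, uniformly in $k$. By equi-integrability we obtain $\iint u_i^k\vartheta^k\to\iint u_i\vartheta$. Thus
\[
\iint(u_i^k-u_i)\Big(\frac{u_i^k}{1+u_i^k}-\frac{u_i}{1+u_i}\Big)\to0,
\]
and $u^k\to u$ in measure and in $L^1$. We can now pass to the limit in (ii), divided by $1+u_i^k$, and in the equations. General test functions in (iii) are reached by approximation, and (iv) follows by lower semicontinuity.
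\end{proof}

A \emph{comparison state} consists of functions $\hat\mu_i$ admissible in Definition~\ref{defWeak}(iii), a potential $\hat\phi\in W^{1,1}(0,T;H^1\cap L^\infty(\Qe))$, and fluxes $\hat J_i\in L^1(0,T;L^\infty(\Oe))^n$, extended by zero to $\Qe$. We put $\hat u_i=e^{\hat\mu_i-z_i\hat\phi}$ and assume $C_0^{-1}\le\hat u_i\le C_0$. Its defects $F_i$, $R_i$, $\mathcal A$ are determined by
\begin{align*}
F_i&=\hat J_i+K_{\eps,i}\hat u_i\nabla\hat\mu_i,\\
\int_{\Oe}R_i\zeta&=\int_{\Oe}\tfrac1\eps b^\eps\partial_t\hat u_i\,\zeta-\hat J_i\cdot\nabla\zeta\qquad(\zeta\in H^1(\Oe)),\\
\mathcal A&=\sup_{\|\nabla\varphi\|_{L^2(\Qe)}\le1}\int_{\Qe}\Big(\sum_iz_i\hat J_i-\eps\kappa^\eps\nabla\partial_t\hat\phi\Big)\cdot\nabla\varphi ,
\end{align*}
where we assume $R_i\in L^2$. Given a weak solution, we write
\[
r_i=u_{\eps,i}/\hat u_i,\qquad\delta\phi=\phi_\eps-\hat\phi,\qquad\Pi_i=\Xi_i-\sqrt{u_{\eps,i}}\,\nabla\hat\mu_i,\qquad h(r)=r\log r-r+1 .
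\]
The relative energy and its dissipation are
\[
\cH=\frac1\eps\sum_i\int_{\Oe}b^\eps\hat u_ih(r_i)+\frac\eps2\int_{\Qe}\kappa^\eps|\nabla\delta\phi|^2,\qquad \cD=\sum_i\int_{\Oe}K_{\eps,i}|\Pi_i|^2 .
\]

\begin{lemma}\label{lemRel}
Let $\omega=1+\sum_i\big(\|\partial_t\hat u_i\|_\infty+\|\hat J_i\|_\infty+\eps\|K_{\eps,i}|\nabla\hat\mu_i|^2\|_\infty\big)$. With $C$ depending only on $C_0$, $\beta$, $z$ and $\inf\kappa$,
\[
\cH(t)+\frac12\int_0^t\cD\le\cH(0)+C\int_0^t\Big\{\omega\cH+\frac{\mathcal A^2}\eps+\sum_i\int_{\Oe}\Big(\frac{|F_i|^2}{K_{\eps,i}}+\eps R_i^2\Big)\Big\}.
\]
\end{lemma}
\begin{proof}
Testing \eqref{Poi} with $\hat\phi$ gives
\[
\cH=\mathcal F-\frac1\eps\sum_i\int b^\eps u_{\eps,i}\hat\mu_i+\frac1\eps\int\Big(b^\eps\sum_i\hat u_i-\rho^\eps\hat\phi\Big)+\frac\eps2\int\kappa^\eps|\nabla\hat\phi|^2 .
\]
We apply (iv) to the first term and (iii) to the second. We then insert $u_{\eps,i}\partial_t\hat\mu_i=r_i\partial_t\hat u_i+z_iu_{\eps,i}\partial_t\hat\phi$ and test \eqref{Poi} with $\partial_t\hat\phi$. The result is $\cH(t)\le\cH(0)+\int_0^t\mathcal S$, where
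\[
\mathcal S=-\cD-\sum_i\int\Big(K_{\eps,i}\sqrt{u_{\eps,i}}\,\nabla\hat\mu_i\cdot\Pi_i+\frac{b^\eps}\eps(r_i-1)\partial_t\hat u_i\Big)-\eps\int\kappa^\eps\nabla\delta\phi\cdot\nabla\partial_t\hat\phi .
\]
Split $r-1=\tau(r)+(r-2)_+$ with $\tau(r)=\min(r,2)-1$. By (ii), truncations of $u_{\eps,i}$ lie in $H^1$ for a.e.\ $t$. Since also $1/\hat u_i\in H^1\cap L^\infty$, we have $\tau(r_i)\in H^1(\Oe)$ and
\begin{equation}\label{chain}
\nabla\tau(r_i)=1_{\{r_i<2\}}\big(\sqrt{r_i/\hat u_i}\;\Pi_i-z_ir_i\nabla\delta\phi\big).
\end{equation}
We choose $\zeta=\tau(r_i)$ in the definition of $R_i$ and $\varphi=\delta\phi$ in that of $\mathcal A$. This yields
\begin{align*}
\mathcal S\le{}&-\cD-\sum_i\int_{\{r_i<2\}}\sqrt{r_i/\hat u_i}\;F_i\cdot\Pi_i-\sum_i\int_{\{r_i\ge2\}}K_{\eps,i}\sqrt{u_{\eps,i}}\,\nabla\hat\mu_i\cdot\Pi_i+\mathcal A\|\nabla\delta\phi\|_{L^2}\\
&+\sum_i\int z_i(r_i1_{\{r_i<2\}}-1)\hat J_i\cdot\nabla\delta\phi-\sum_i\int\Big(\frac{b^\eps}\eps(r_i-2)_+\partial_t\hat u_i+R_i\tau(r_i)\Big).
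\end{align*}
Now $\tau(r)^2+(r1_{\{r<2\}}-1)^2+r1_{\{r\ge2\}}\le Ch(r)$. Moreover, $\int h(r_i)\le C\eps\cH$ and $\|\nabla\delta\phi\|_{L^2}^2\le C\cH/\eps$. In particular, the drift term containing $\hat J_i$ is at most $C\|\hat J_i\|_\infty\cH$. Young's inequality bounds the remaining terms as claimed.
\end{proof}

\section{The macroscopic model and its cell problems}\label{secMacro}

The macroscopic unknowns are the potentials $\Phi^\pm$, their jump $v=\Phi^--\Phi^+$ on $\Sigma$, and $w$. They satisfy
\begin{subequations}\label{macro}
\begin{align}
\Delta\Phi^\pm&=0\ \text{ in }\Omega^\pm,\qquad\partial_n\Phi^\pm=0\ \text{ at }x_n=\pm H,\label{ohm}\\
-\sigma^+\partial_n\Phi^+=-\sigma^-\partial_n\Phi^-&=\partial_tq+\Iion,\qquad\partial_tw=G(V,w)\qquad\text{on }\Sigma.\label{law}
\end{align}
At each $\x\in\Sigma$, the activities $u_i$ and the potential $\psi$ solve the cell problem
\begin{align}
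&\beta\partial_tu_i+\nabla_y\cdot j_i=0,\quad j_i=-K_i(y,w)(\nabla_yu_i+z_iu_i\nabla_y\psi)\ \text{ in }Z^*,\quad j_i\cdot\nu=0\ \text{ on }N,\label{cNP}\\
&u_i=c_i^+e^{-z_i\psi}\ \text{ on }B^+\cup S^+,\qquad u_i=c_i^-e^{-z_i(\psi-v)}\ \text{ on }B^-\cup S^-,\label{cB}\\
&-\nabla_y\cdot(\kappa\nabla_y\psi)=b\sum_iz_iu_i+\rho\ \text{ in }Z^\infty,\quad \psi|_{y_n=+\infty}=0,\quad\psi|_{y_n=-\infty}=v.\label{cP}
\end{align}
\end{subequations}
The charge of the inner Debye layer, the ionic current and the membrane voltage are
\[
q=\int_{B^-}\sum_iz_iu_i,\qquad\Iion=\sum_iz_i\int_{S^-}j_i\cdot e_n,\qquad V=\int_Y\psi(\bar y,-1)-\psi(\bar y,1)\,d\bar y .
\]

\subsection{Reduction to an evolution equation}

By Fourier series, \eqref{ohm} and the first equality in \eqref{law} determine $\Phi^\pm$ from $v$, up to a common constant. We take $\Phi^\pm$ to be the harmonic functions with traces $\mp\sigma^\mp v/(\sigma^++\sigma^-)$. Then $-\sigma^\pm\partial_n\Phi^\pm=-\Lambda v$ on $\Sigma$, where
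\[
\Lambda=\sigma_*|D|\tanh(H|D|),\qquad |D|=(-\Delta_{\x})^{1/2},\qquad\sigma_*=\frac{\sigma^+\sigma^-}{\sigma^++\sigma^-}.
\]
Fix a smooth function $\theta(y_n)$ with $\theta=1$ for $y_n\le-1$ and $\theta=0$ for $y_n\ge1$, which varies only where $N$ is vertical. With $\ell_i=(1-\theta)\log c_i^++\theta\log c_i^-$ we write
\begin{equation}\label{param}
\psi=v\theta+\tp,\qquad u_i=\exp(\ell_i+\xi_i-z_i\tp),\qquad m_i=\ell_i+\xi_i+z_iv\theta .
\end{equation}
Then $j_i=-K_iu_i\nabla_ym_i$. Condition \eqref{cB} says that $\xi_i=0$ on $B^\pm\cup S^\pm$, and the condition on $N$ says that $\partial_\nu\xi_i=0$.

Fix $p>n+2$. Let $L^p_\lambda$ and $W_\lambda$ consist of the functions $f$ on $Z^\infty$ for which $e^{\lambda|y_n|}f$ belongs to $L^p$ and $W^{1,p}$, respectively. Put $W_\lambda^{-1}=L^p_\lambda+\nabla\cdot(L^p_\lambda)^n$, and note that $W_\lambda\subset L^\infty_\lambda$. In this section $\nabla$ means $\nabla_y$.

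\begin{lemma}\label{lemPB}
There is $\lambda\in(0,1)$ with the following property. For all $(\beta,\xi,v)\in[0,1]\times C(\overline{Z^*})^M\times\R$, equation \eqref{cP} with \eqref{param} has a unique solution $\tp\in W_\lambda$. With $\gamma=1_{B^+\cup B^-}\sum_iz_i^2u_i$, the operator $-\nabla\cdot\kappa\nabla+\gamma$ has a bounded inverse $\cG:W_\lambda^{-1}\to W_\lambda$. Both $\tp$ and $\cG$ depend smoothly on $(\beta,\xi,v)$, and for $\beta=0$ they do not depend on $\xi$.
\end{lemma}
\begin{proof}
Let $\gamma_0=\min z_i^2c_i^\pm$. Consider any bounded $\tilde\gamma\ge0$ with $\tilde\gamma\ge\gamma_0$ in the baths. The operator $-\nabla\cdot\kappa\nabla+\tilde\gamma$ is coercive on $H^1(Z^\infty)$, with a constant independent of $\tilde\gamma$. Testing with exponential weights shows that data supported in a slab of height one produce a solution which decays in $H^1$ away from this slab, at a rate $\lambda_1>0$ independent of $\tilde\gamma$. Since $\kappa$ is uniformly continuous, local elliptic estimates give the same decay in $W^{1,p}$. Summing over slabs shows that the operator is an isomorphism $W_\lambda\to W_\lambda^{-1}$ for $0<\lambda<\lambda_1$.

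By (A1), the function $s\mapsto\sum_iz_ic_i^\pm e^{-z_is}$ vanishes at $0$ and has derivative at most $-\gamma_0$. In $Z^*$ the right-hand side of \eqref{cP} is also nonincreasing in $\tp$. So \eqref{cP} is the Euler--Lagrange equation of a strictly convex, coercive functional on $H^1(Z^\infty)$, and the minimizer is bounded by truncation. In the baths the right-hand side equals $-\tilde\gamma\tp$ with $\tilde\gamma$ as above, whence $\tp\in W_\lambda$. The linearized operator is of the same type, so the implicit function theorem gives smoothness.
\end{proof}

We define the weighting potential $\chi$, the capacitance $C_m$ and the charge production $\Gamma$ by
\[
\chi=\theta+\cG\nabla\cdot(\kappa\nabla\theta),\qquad C_m=\int_{Z^\infty}\kappa|\nabla\chi|^2+\gamma(\chi-\theta)^2>0,\qquad\Gamma=-1_{Z^*}\sum_iz_i\nabla\cdot j_i .
\]
Integration by parts gives
\[
\langle\Gamma,\varphi\rangle=\sum_iz_i\Big(\int_{Z^*}j_i\cdot\nabla\varphi-\int_{S^+\cup S^-}\varphi\,j_i\cdot\nu\Big).
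\]
Thus $\Gamma\in W_\lambda^{-1}$ depends smoothly on $\xi$ in the $C^1$ norm, and it will be a term of lower order.

Let $\mathsf D$ be the space of all $\xi\in W^{2,p}(Z^*)^M$ with $\xi=0$ on $S^\pm$ and $\partial_\nu\xi=0$ on $N$. Let $\mathsf D_{\rm tr}\subset C^1(\overline{Z^*})^M$ be defined in the same way with $W^{2-2/p,p}$. For the unknown $\U=(\xi,v,w)$ we use
\begin{align*}
X_0&=W^{2,p}(\Sigma;L^p(Z^*)^M)\times W^{2,p}(\Sigma)\times W^{2,p}(\Sigma)^d,\\
X_1&=W^{2,p}(\Sigma;\mathsf D)\times W^{3,p}(\Sigma)\times W^{2,p}(\Sigma)^d,\\
\Xtr&=(X_0,X_1)_{1-1/p,p}=W^{2,p}(\Sigma;\mathsf D_{\rm tr})\times W^{3-1/p,p}(\Sigma)\times W^{2,p}(\Sigma)^d,
\end{align*}
and $\mathbb E_T=W^{1,p}(0,T;X_0)\cap L^p(0,T;X_1)\subset C([0,T];\Xtr)$.

\begin{lemma}\label{lemSolved}
Let $\beta>0$ and $\U\in\mathbb E_T$, and let $\tp$ be given by Lemma~\ref{lemPB}. Then \eqref{macro} is equivalent to
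\begin{equation}\label{solved}
\begin{aligned}
\beta\partial_t\xi_i&=-u_i^{-1}\nabla\cdot j_i+\beta z_i\big[(\chi-\theta)\partial_tv+\cG\Gamma\big],\\
C_m\partial_tv&=-\Lambda v+\langle\Gamma,\chi\rangle-\Iion,\qquad\partial_tw=G(V,w).
\end{aligned}
\end{equation}
For a solution, the square bracket equals $\partial_t\tp$.
\end{lemma}
\begin{proof}
Differentiating \eqref{cP} in time gives
\[
(-\nabla\cdot\kappa\nabla+\gamma)\partial_t\tp=\partial_tv\,\nabla\cdot(\kappa\nabla\theta)+\beta1_{Z^*}\sum_iz_iu_i(\partial_t\xi_i-z_i\partial_t\tp).
\]
This linear equation determines $\partial_t\tp$ uniquely and bounds it in terms of $|\partial_tv|+\|\partial_t\xi\|_{L^p}$, so the differentiation is justified by mollifying in time. If \eqref{cNP} holds, the last term is $\Gamma$. Then $\partial_t\tp$ equals the bracket, and the first line of \eqref{solved} follows. Conversely, if that line holds, the bracket solves the linear equation. It therefore equals $\partial_t\tp$, and \eqref{cNP} follows.

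By exponential decay we may test $-\nabla\cdot(\kappa\nabla\chi)+\gamma(\chi-\theta)=0$ with $\chi$ and with $\cG\Gamma$. This gives $C_m=-\int\gamma\theta(\chi-\theta)$ and $\int\gamma\theta\,\cG\Gamma=\langle\Gamma,\chi\rangle$. Hence
\[
\partial_tq=-\int\gamma\theta\,\partial_t\tp=C_m\partial_tv-\langle\Gamma,\chi\rangle,
\]
and \eqref{law} is the second line of \eqref{solved}.
\end{proof}

\subsection{Well-posedness}

We use the following three known results.
\begin{enumerate}[label=(P\arabic*)]
\item For continuous $K(t,y)>0$, the operator $\partial_t-K\Delta$ with domain $\mathsf D$ has maximal $L^p$-regularity. Indeed, odd reflection across $S^\pm$ turns the problem into a Neumann problem in a smooth subdomain of $Y\times\R/4\Z$, where the classical $W^{2,1}_p$ theory applies.
\item For continuous $a>0$ on $[0,T]\times\Sigma$ and $1<r<\infty$, the operator $\partial_t+a\Lambda$ with domain $W^{1,r}(\Sigma)$ has maximal $L^r$-regularity. For constant $a$ this is the Marcinkiewicz multiplier theorem. The general case follows by freezing the coefficient, since commutators of $\Lambda$ with smooth functions are bounded on $L^r$. The same holds for $|D|$, because $\Lambda-\sigma_*|D|$ is smoothing.
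\item Let $(A,\mathcal N):\Xtr\to\mathcal L(X_1,X_0)\times X_0$ be smooth, and let each $A(\U)$ have maximal $L^p$-regularity on bounded intervals. Then $\partial_t\U+A(\U)\U=\mathcal N(\U)$ has a unique maximal solution for each initial value in $\Xtr$. For $T$ less than the maximal time $T^*$, both $\U$ and $t\partial_t\U$ belong to $\mathbb E_T$. If $T^*<\infty$, then $\U(t)$ has no limit in $\Xtr$ as $t\to T^*$. See \cite[Sections 5.1 and 5.2]{PS}.
\end{enumerate}

\begin{theorem}\label{thmWP}
Let $\beta\in(0,1]$ and $\U^0\in\Xtr$. Problem \eqref{macro} has a unique maximal solution $\U$ with $\U(0)=\U^0$ and $\U\in\mathbb E_T$ for all $T<T^*$, where $T^*\in(0,\infty]$. Moreover, $\partial_t\xi\in L^1(0,T;L^\infty(\Sigma\times Z^*))$.
\end{theorem}
\begin{proof}
We have
\[
-u_i^{-1}\nabla\cdot j_i=K_i\Delta m_i+\big(\nabla K_i+K_i\nabla(m_i-z_i\psi)\big)\cdot\nabla m_i .
\]
With $\mathsf I_\beta=\operatorname{diag}(\beta,1,1)$, system \eqref{solved} therefore takes the form
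\begin{equation}\label{abstract}
\mathsf I_\beta\partial_t\U+\mathcal M(\beta,\U)=0,\qquad\mathcal M(\beta,\U)=A(\beta,\U)\U-\mathcal N(\beta,\U),
\end{equation}
where
\[
A(\beta,\U)(\xi',v',w')=\big((-K_i\Delta\xi_i'+\beta z_i(\chi-\theta)C_m^{-1}\Lambda v')_i,\ C_m^{-1}\Lambda v',\ 0\big).
\]
The term $\mathcal N$ and the coefficients of $A$ act pointwise in $\x$. By Lemma~\ref{lemPB} they are smooth functions of $(\beta,\xi,v,w)\in[0,1]\times\mathsf D_{\rm tr}\times\R\times\R^d$, with values in $L^p(Z^*)$ or in a finite-dimensional space. Since $p>n-1$, composition with smooth maps acts smoothly on vector-valued $W^{2,p}(\Sigma)$. Hence $(A,\mathcal N)$ is smooth on $[0,1]\times\Xtr$, including $\beta=0$.

The operator $A$ is triangular. Its diagonal entries have maximal regularity in $L^p$ with respect to $\x$, by (P1), Fubini's theorem and (P2). Differentiating once and then twice in $\x$ gives maximal regularity in $X_0$, because the commutators are controlled by the preceding step and the embedding $W^{1,p}(\Sigma)\subset L^\infty(\Sigma)$. So (P3) applies. Finally, interpolation gives
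\[
\|\partial_t\xi\|_\infty\le C\|\partial_t\xi\|_{W^{2,p}(\Sigma;W^{1,p})}\le Ct^{-1/2}\|\partial_t\U\|_{X_0}^{1/2}\|t\partial_t\U\|_{X_1}^{1/2},
\]
which is integrable since $p>2$.
\end{proof}

\section{Derivation of the macroscopic model}\label{secDer}

Fix a solution from Theorem~\ref{thmWP} and a time $T<T^*$. Put $g=1+\|\partial_t\U\|_{X_0}+\|\U\|_{X_1}$, so that $g\in L^p(0,T)$. By Lemmas~\ref{lemPB} and~\ref{lemSolved}, and by elliptic regularity in $\Omega^\pm$,
\begin{equation}\label{reg}
\begin{aligned}
\|\Phi^\pm\|_{C^2}+\|\xi\|_{C^1(\Sigma;C^1)}+\|\tp\|_{W^{2,p}(\Sigma;W_\lambda)}+\|j_i\|_{W^{2,p}(\Sigma;C(\overline{Z^*}))}&\le C,\\
\|\partial_t\Phi^\pm\|_{C^1}+\|\partial_t\tp\|_{W^{2,p}(\Sigma;W_\lambda)}&\le Cg .
\end{aligned}
\end{equation}
The ohmic fluxes in the bulk and the membrane current are
\[
J_i^\pm=-D_i^\pm z_ic_i^\pm\nabla\Phi^\pm,\qquad I=-\Lambda v=\sum_iz_iJ_i^\pm\cdot e_n|_\Sigma .
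\]
We first prove two lemmas on oscillating fields. Let $\mathcal X=W^{2,p}(\Sigma;L^p_{\lambda/2})$.

\begin{lemma}\label{lemDiv}
For $f\in\mathcal X$, the functions $f^\eps$ and $(\nabla_{\x}f)^\eps$, multiplied by $e^{\lambda|x_n|/(4\eps)}$, have $L^2(\Qe)$ norm at most $C\sqrt\eps\,\|f\|_{\mathcal X}$. If $E\in\mathcal X^n$ and $\nabla_y\cdot E=f$, then for all $\varphi\in H^1(\Qe)$
\[
\Big|\int_{\Qe}E^\eps\cdot\nabla\varphi+\frac1\eps f^\eps\varphi\Big|\le C\eps\big(\|E\|_{\mathcal X}+\|f\|_{\mathcal X}\big)\|\varphi\|_{H^1}.
\]
\end{lemma}
\begin{proof}
By Fubini's theorem, $\mathcal X\subset L^p_{\lambda/2}(Z^\infty;C^1(\Sigma))$. The first claim follows by scaling and H\"older's inequality. For the second, we may multiply $\varphi$ by a fixed cut-off in $x_n$, equal to one near the membrane and zero near $\partial\Qe$, at the cost of an exponentially small error. We then integrate by parts, using $\nabla\cdot E^\eps=\eps^{-1}f^\eps+(\nabla_{\x}\cdot\bar E)^\eps$, where $\bar E$ is the tangential part of $E$. The first claim and the trace estimate $\|e^{-\lambda|x_n|/(4\eps)}\varphi\|_{L^2}\le C\sqrt\eps\,\|\varphi\|_{H^1}$ finish the proof.
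\end{proof}

\begin{lemma}\label{lemFlux}
The fluxes $j_i$ have extensions to $Z^\infty$ which vanish in $Z\setminus\overline{Z^*}$ and satisfy
\[
b\,\partial_tu_i+\nabla_y\cdot j_i=0\ \text{ in }Z^\infty,\qquad\|j_i\|_{W^{2,p}(\Sigma;L^\infty)}\le Cg .
\]
Moreover, the field $E=\sum_iz_ij_i-\kappa\nabla_y\partial_t\psi-Ie_n$ satisfies $\nabla_y\cdot E=0$ and $\|E\|_{\mathcal X}\le Cg$.
\end{lemma}
\begin{proof}
In $B^+$ put $s=y_n-1$ and $f=-\partial_tu_i=z_iu_i\partial_t\tp$. Let $f_0=1_{S^+}j_i\cdot e_n$ be the flux leaving the channels, and let $\langle\cdot\rangle$ denote the mean over $Y$. Define
\[
j_i\cdot e_n=\langle f_0\rangle+e^{-s}(f_0-\langle f_0\rangle)+\int_0^s\langle f\rangle,\qquad
\bar j_i=\nabla_{\bar y}\Delta_{\bar y}^{-1}\big[f-\langle f\rangle+e^{-s}(f_0-\langle f_0\rangle)\big].
\]
This field has divergence $f$ and normal trace $f_0$. We proceed symmetrically in $B^-$. The operator $\nabla_{\bar y}\Delta_{\bar y}^{-1}$ has an integrable kernel. By \eqref{reg} there are thus $j_i^\pm(t,\x)$, bounded by $Cg$ in $W^{2,p}(\Sigma)$, such that $j_i-j_i^\pm e_n$ is bounded by $Cg$ in $W^{2,p}(\Sigma;L^\infty_\lambda(B^\pm))$.

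The time derivative of \eqref{cP} gives $\nabla_y\cdot E=0$. Integration over $B^-$ and \eqref{law} give $\sum_iz_ij_i^-=\partial_tq+\Iion=I$. The flux of $E$ through horizontal sections is constant, so also $\sum_iz_ij_i^+=I$. Hence $E$ decays at both ends, as claimed.
\end{proof}

We now define the comparison state. Let $\Theta_\eps=\Phi^\pm$ in $\Oe^\pm$, and $\Theta_\eps=\Phi^+|_\Sigma+v\theta^\eps$ for $|x_n|<\eps$. Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,H/3]$ and $\eta=0$ on $[2H/3,\infty)$, and put $\eta_\eps(x_n)=\eta((|x_n|-\eps)/\sqrt\eps)$. We set
\begin{equation}\label{ansatz}
\begin{gathered}
\hat\phi=\Theta_\eps+\tp^\eps,\qquad\hat\mu_i=(\ell_i+\xi_i)^\eps+z_i\Theta_\eps,\\
\hat J_i=\eta_\eps j_i^\eps+\sum_\pm1_{\Oe^\pm}\big(J_i^\pm-\eta_\eps(J_i^\pm\cdot e_n)|_\Sigma\,e_n\big).
\end{gathered}
\end{equation}
Then $\hat u_i=u_i^\eps$ lies between two positive constants. By \eqref{reg}, with remainders measured in $L^\infty$,
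\begin{equation}\label{grad}
\begin{gathered}
\eps\nabla\hat\phi=(\nabla_y\psi)^\eps+O(\eps),\qquad\eps\nabla\partial_t\hat\phi=(\nabla_y\partial_t\psi)^\eps+O(\eps g),\\
\nabla\hat\mu_i=z_i\nabla\Phi^\pm\ \text{ in }\Oe^\pm,\qquad\eps\nabla\hat\mu_i=(\nabla_ym_i)^\eps+O(\eps)\ \text{ in }\Oe^*.
\end{gathered}
\end{equation}
We measure the error by $\cE=\cH+\|w_\eps-w\|_{L^2(\Sigma)}^2$. It can be made small initially for every macroscopic initial value.

\begin{proposition}\label{propData}
Let $u_\eps^0=u[\hat\mu(0)]$, and let $w_\eps^0$ consist of the cell averages of $w(0)$. These data satisfy (A4), and $\cE(0)\le C\eps$.
\end{proposition}
\begin{proof}
Condition (A4) is clear. We work at $t=0$ with $\phi_\eps=\phi[\hat\mu(0)]$, so that $r_i=e^{-z_i\delta\phi}$. Put
\[
\mathcal Q=\eps\int\kappa^\eps|\nabla\delta\phi|^2+\frac1\eps\sum_i\int b^\eps\hat u_i(r_i-1)\log r_i .
\]
Since $h(r)\le(r-1)\log r$, we have $\cH\le\mathcal Q$. At each point some $r_i$ is at least one, so $\sum_i(r_i-1)\log r_i\ge c\,|\delta\phi|^2$. Hence $\eps\|\delta\phi\|_{H^1(\Qe)}^2\le C\mathcal Q$. We test \eqref{Poi} with $\delta\phi$ and then apply \eqref{grad} and Lemma~\ref{lemDiv} to the field $\kappa\nabla_y\psi$:
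\[
\mathcal Q=\frac1\eps\int\Big(b^\eps\sum_iz_i\hat u_i+\rho^\eps\Big)\delta\phi-\eps\int\kappa^\eps\nabla\hat\phi\cdot\nabla\delta\phi\le C\eps\|\delta\phi\|_{H^1}\le C\sqrt{\eps\mathcal Q}.
\]
Thus $\mathcal Q\le C\eps$. Finally, $|w_\eps^0-w(0)|\le C\eps$.
\end{proof}

\begin{theorem}\label{thmMain}
Let $\beta\in(0,1]$, let $\U$ be a solution from Theorem~\ref{thmWP}, and let $T<T^*$. Every weak solution of \eqref{micro} on $[0,T]$ satisfies
\begin{equation}\label{main}
\sup_{[0,T]}\cE+\int_0^T\cD\le C\big(\cE(0)+\sqrt\eps\big).
\end{equation}
Suppose that $\cE(0)=O(\sqrt\eps)$, as is the case for the data of Proposition~\ref{propData}. Then there is a function $a_\eps(t)$ such that, for each fixed $L\ge1$, the following quantities are $O(\eps^{1/4})$.
\begin{enumerate}[label=(\roman*)]
\item On the membrane: $\|V_\eps-V\|_{L^\infty(0,T;L^2(\Sigma))}$ and $\|w_\eps-w\|_{L^\infty(0,T;L^2(\Sigma))}$.
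\item In the bulk: the norms of $\phi_\eps-a_\eps-\Phi^\pm$ and of $J_{\eps,i}-J_i^\pm$ in $L^2(0,T;L^1(\Oe^\pm))$, and $\eps^{-1/2}\|u_{\eps,i}-c_i^\pm\|_{L^\infty(0,T;L^1(\Oe^\pm))}$.
\item In the channels and Debye layers:
\[
\frac1\eps\|J_{\eps,i}-j_i^\eps\|_{L^2(0,T;L^1(\Oe^*))}\quad\text{and}\quad\frac1\eps\|u_{\eps,i}-u_i^\eps\|_{L^\infty(0,T;L^1(\Oe\cap\{|x_n|<L\eps\}))}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lemRel} to \eqref{ansatz}. By \eqref{reg}, \eqref{grad} and Lemma~\ref{lemFlux}, we have $\omega\le C(g+\|\partial_t\xi\|_\infty)$. This bound is integrable in time by Theorem~\ref{thmWP}.

\emph{Step 1: the mass defect.} In the definition of $\hat J_i$, the term supported in $\Oe^\pm$ has zero normal trace on $\partial\Oe^\pm$, and $\nabla\cdot J_i^\pm=0$. Functions in $H^1(\Oe)$ extend to $H^1(\Qe)$. Lemma~\ref{lemFlux} therefore gives
\[
R_i=\frac{1-\eta_\eps}\eps(b\,\partial_tu_i)^\eps+\eta_\eps(\nabla_{\x}\cdot\bar j_i)^\eps+\eta_\eps'\,\big(j_i^\eps-J_i^\pm|_\Sigma\big)\cdot e_n .
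\]
The first term is $O(g)$ by exponential decay, and so is the second. The third is $O(g/\sqrt\eps)$ and is supported in a set of measure $O(\sqrt\eps)$. Thus $\eps\int R_i^2\le Cg^2\sqrt\eps$.

\emph{Step 2: the flux defect.} By \eqref{grad},
\begin{align*}
F_i&=D_i^\pm z_i(u_i^\eps-c_i^\pm)\nabla\Phi^\pm+\eta_\eps\big(j_i^\eps-(J_i^\pm\cdot e_n)|_\Sigma\,e_n\big)&&\text{in }\Oe^\pm,\\
F_i&=\big(K_i(x/\eps,w_\eps)-K_i(x/\eps,w)\big)(u_i\nabla_ym_i)^\eps+O(\eps)&&\text{in }\Oe^*.
\end{align*}
Hence $\int|F_i|^2/K_{\eps,i}\le C(g^2\sqrt\eps+\|w_\eps-w\|_{L^2(\Sigma)}^2)$.

\emph{Step 3: the total current.} Let $\mathcal I_\eps=-\sigma^\pm\nabla\Phi^\pm$ in $\Oe^\pm$, and $\mathcal I_\eps=Ie_n$ for $|x_n|<\eps$. This field is divergence free and has zero normal trace on $\partial\Qe$. From \eqref{ansatz} and \eqref{grad} we get
\[
\sum_iz_i\hat J_i-\eps\kappa^\eps\nabla\partial_t\hat\phi=\mathcal I_\eps+E^\eps-(1-\eta_\eps)\Big(\sum_iz_ij_i-Ie_n\Big)^\eps+O(\eps g).
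\]
The third term is exponentially small in $L^2$. In the definition of $\mathcal A$ we may take $\varphi$ with mean zero. Lemmas~\ref{lemDiv} and~\ref{lemFlux} then give $\mathcal A\le C\eps g$.

\emph{Step 4: the gates.} The cell averages of $\hat\phi(\cdot,-\eps)-\hat\phi(\cdot,\eps)$ differ from $V$ by $O(\eps)$, because $\psi$ is Lipschitz in $\x$. Integrating $\partial_n\delta\phi$ across the membrane, we obtain
\begin{equation}\label{volt}
\|V_\eps-V\|_{L^2(\Sigma)}^2\le C\eps\|\nabla\delta\phi\|_{L^2}^2+C\eps^2\le C(\cH+\eps^2).
\end{equation}
By (A3), $\frac d{dt}\|w_\eps-w\|_{L^2}^2\le C(\cE+\eps^2)$. Together with Lemma~\ref{lemRel} and Steps 1--3, this yields
\[
\cE(t)+\frac12\int_0^t\cD\le\cE(0)+C\int_0^t\big(\omega\cE+g^2\sqrt\eps\big).
\]
Gronwall's lemma proves \eqref{main}, and (i) follows from \eqref{volt}.

\emph{Step 5: concentrations and fluxes.} Since $|r-1|\le C(\sqrt{h(r)}+h(r))$, every measurable set $O\subset\Oe$ satisfies
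\begin{equation}\label{L1}
\|u_{\eps,i}-u_i^\eps\|_{L^1(O)}\le C\big(\sqrt{|O|\,\eps\cH}+\eps\cH\big).
\end{equation}
Also $\|u_i^\eps-c_i^\pm\|_{L^1(\Oe^\pm)}\le C\eps$. This proves the claims on $u_{\eps,i}$. Next,
\[
J_{\eps,i}-\hat J_i=-K_{\eps,i}\sqrt{u_{\eps,i}}\,\Pi_i-K_{\eps,i}(u_{\eps,i}-u_i^\eps)\nabla\hat\mu_i-F_i .
\]
By \eqref{L1} and Step 2, the $L^1$ norm of this expression is at most $C\eps(\sqrt\cD+\sqrt\cE+\eps)$ in $\Oe^*$, and at most $C(\sqrt\cD+g\sqrt\eps)$ in $\Oe^\pm$. The claims on the fluxes follow, since $\hat J_i=j_i^\eps$ in $\Oe^*$ and $\|\hat J_i-J_i^\pm\|_{L^1(\Oe^\pm)}\le Cg\sqrt\eps$.

\emph{Step 6: the bulk potential.} The energy $\cH$ alone does not make $\delta\phi$ small, so we use the dissipation. Put $f=\tau(r_1)+z_1\delta\phi$. By \eqref{chain},
\[
\nabla f=1_{\{r_1<2\}}\sqrt{r_1/\hat u_1}\;\Pi_1+z_1(1-r_11_{\{r_1<2\}})\nabla\delta\phi .
\]
Since $\int_{\Oe}K_{\eps,1}^{-1}\le C$, we obtain $\|\nabla f\|_{L^1(\Oe)}\le C(\sqrt\cD+\cH)$.

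Choose one channel of $Z^*$. The mouths of its copies cover a fixed fraction of each face of the membrane. By the $L^1$ trace theorem, the mean of $f$ over these mouths differs from its mean over the adjacent bulk by at most $C\|\nabla f\|_{L^1}$. The means over the upper and lower mouths differ by at most $C\|\nabla f\|_{L^1(\Oe^*)}$, by the trace and Poincar\'e inequalities in the reference channel and scaling. Hence a single constant $z_1a_\eps(t)$ satisfies
\[
\|f-z_1a_\eps\|_{L^1(\Oe^+\cup\Oe^-)}\le C(\sqrt\cD+\cH).
\]
Finally, $\|\tau(r_1)\|_{L^1}\le C\sqrt{\eps\cH}$ and $\|\hat\phi-\Phi^\pm\|_{L^1(\Oe^\pm)}\le C\eps$. This completes the proof of (ii).
\end{proof}

\section{Dilute channels and the Hodgkin--Huxley equation}\label{secHH}

We now let $\beta$ be small, keeping the conductivities $K_i$ fixed. In this section constants are independent of $\beta$ unless indicated.

For $\beta=0$, Lemma~\ref{lemPB} gives a potential $\psi_v$ which depends on $v$ alone. So do $q$, $V$ and $C_m$, and the computation in Lemma~\ref{lemSolved} with $\Gamma=0$ shows that $C_m(v)=q'(v)$. Define the permeabilities and the Nernst potentials by
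\[
P_i(v,w)=\min\Big\{\int_{Z^*}K_i(y,w)e^{-z_i\psi_v}|\nabla\zeta|^2:\ \zeta|_{S^-}=1,\ \zeta|_{S^+}=0\Big\}>0,\qquad v_i^{\rm eq}=\frac1{z_i}\log\frac{c_i^+}{c_i^-}.
\]
The minimizer $\zeta_i$ takes values in $[0,1]$. It solves $K_i\Delta\zeta_i+(\nabla K_i-z_iK_i\nabla\psi_v)\cdot\nabla\zeta_i=0$, whose drift lies in $L^p$. With our boundary conditions this operator is injective, and it is a compact perturbation of an isomorphism from $W^{2,p}$ to $L^p$. Hence $\zeta_i\in W^{2,p}(Z^*)$ depends smoothly on $(v,w)$.

Since $j_i=-K_ie^{-z_i\psi_v}\nabla e^{m_i}$, the solution of \eqref{cNP} for $\beta=0$ is
\[
e^{m_i}=c_i^++(c_i^-e^{z_iv}-c_i^+)\zeta_i .
\]
This defines a smooth map $(v,w)\mapsto\xi_*(v,w)\in\mathsf D$. The flux through $S^-$ is $P_i\,(c_i^-e^{z_iv}-c_i^+)$. Thus \eqref{abstract} with $\beta=0$ is equivalent to $\xi=\xi_*(v,w)$ and
\begin{equation}\label{HH}
C_m(v)\,\partial_tv+\sum_iz_iP_i(v,w)\big(c_i^-e^{z_iv}-c_i^+\big)=-\Lambda v,\qquad\partial_tw=G(V(v),w).
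\end{equation}
The $i$-th summand equals $g_i(v,w)(v-v_i^{\rm eq})$ with a smooth function $g_i>0$. So \eqref{HH} is the membrane equation \eqref{intro}.

\begin{theorem}\label{thmHH}
Let $v^0\in C^\infty(\Sigma)$ and $w^0\in C^\infty(\Sigma)^d$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{HH} has a unique smooth solution $(v_0,w_0)$ on $[0,\infty)\times\Sigma$ with these initial values. The function $v_0$ takes values in the smallest interval containing $v^0(\Sigma)$ and all $v_i^{\rm eq}$.
\item For every $T>0$ there is $\beta_0>0$ such that, for $0<\beta\le\beta_0$, the solution $(\xi_\beta,v_\beta,w_\beta)$ of \eqref{macro} with initial value $(\xi_*(v^0,w^0),v^0,w^0)$ has $T^*>T$. On $[0,T]\times\Sigma$ it satisfies
\[
|v_\beta-v_0|+|w_\beta-w_0|+|V_\beta-V(v_0)|\le C\beta .
\]
\item For such $\beta$, take the data of Proposition~\ref{propData}. Let $\Phi_0^\pm$ be the bulk potentials belonging to $v_0$. Then every weak solution of \eqref{micro} satisfies
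\begin{multline*}
\sup_{[0,T]}\big(\|V_\eps-V(v_0)\|_{L^2(\Sigma)}+\|w_\eps-w_0\|_{L^2(\Sigma)}\big)\\
+\sum_\pm\|\phi_\eps-a_\eps-\Phi_0^\pm\|_{L^2(0,T;L^1(\Oe^\pm))}\le C\beta+C_\beta\,\eps^{1/4}.
\end{multline*}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By (P2) and (P3) there is a unique maximal solution $(v,w)$, and it is classical. At a maximum point of $v(t,\cdot)$ we have $\Lambda v\ge0$, by the maximum principle for the harmonic extension. The ionic current is positive when $v>\max_iv_i^{\rm eq}$. This gives the upper bound on $v$, and the lower bound is obtained in the same way.

Suppose that the maximal time $T^*$ is finite. Then $w$ is bounded, and
\[
\partial_tv+a|D|v=f,
\]
where $f$ is bounded and $a=\sigma_*/C_m(v)$ lies between two positive constants. We use Silvestre's estimate \cite[Theorem 6.1]{Sil}: a bounded classical solution $\tilde v$ of $\partial_t\tilde v+a|D|\tilde v=0$ on a time interval of length $s$ has space-time $C^\alpha$ seminorm at most $Cs^{-\alpha}\sup|\tilde v|$ on the second half of that interval. Here $\alpha>0$ and $C$ depend only on $n$ and the bounds for $a$.

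Consider two points at a small distance $\delta$, the later one at a time $t_0\in[T^*/2,T^*)$. Let $s=\sqrt\delta$, and let $\tilde v$ solve the homogeneous equation with $\tilde v=v$ at time $t_0-s$. This solution is classical, by (P2) differentiated twice in $\x$. The maximum principle gives $|v-\tilde v|\le Cs$ up to time $t_0$. So the values of $v$ at the two points differ by at most $C(\sqrt\delta+\delta^{\alpha/2})$. Hence $v$ and $C_m(v)$ extend continuously to $[0,T^*]\times\Sigma$.

Assume that the $\x$-derivatives of $v$ and $w$ of order at most $l$ lie in $L^r((0,T^*)\times\Sigma)$ for all $r<\infty$. This is true for $l=0$. Differentiating \eqref{HH} $l$ times, we find that $(\partial_t+C_m^{-1}\Lambda)\nabla^lv$ is a sum of products of bounded functions, such derivatives, and terms $\Lambda\nabla^{l'}v$ with $l'<l$. It therefore lies in every $L^r$. By (P2), so does $\nabla^{l+1}v$; the differentiation is justified by difference quotients. The equation for $w$ then gives $\nabla^{l+1}w\in L^r$. By induction the solution is smooth up to $T^*$, which contradicts (P3). The same induction gives smoothness on every bounded time interval.

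(ii) The function $\U_0=(\xi_*(v_0,w_0),v_0,w_0)$ is smooth in $(t,\x)$ and solves \eqref{abstract} with $\beta=0$. We look for $\U=\U_0+\W$ with $\W(0)=0$, and use the norm
\[
\|\W\|_\beta=\|\mathsf I_\beta\partial_t\W\|_{L^p(0,T;X_0)}+\|\W\|_{L^p(0,T;X_1)} .
\]
Let $\mathbb L(t)=D_\U\mathcal M(0,\U_0(t))$. We claim that, for small $\beta$, the problem $\mathsf I_\beta\partial_t\W+\mathbb L\W=\mathbf f$, $\W(0)=0$, is uniquely solvable and
\begin{equation}\label{lin}
\|\W\|_\beta\le C\|\mathbf f\|_{L^p(0,T;X_0)} .
\end{equation}
Write $\W=(\xi',v',w')$. The potential at $\beta=0$ is independent of $\xi$, and $\nabla\cdot j_i=0$ along $\U_0$. Hence
\[
\mathbb L\W=\big((\mathcal L_i\xi_i'+\mathcal B_i(v',w'))_i,\ C_m^{-1}\Lambda v'+\mathcal B_v(\xi',v',w'),\ \mathcal B_w(v',w')\big),
\]
where $\mathcal L_i\xi_i'=-u_i^{-1}\nabla\cdot\big(K_ie^{-z_i\psi}\nabla(e^{m_i}\xi_i')\big)$. The operators $\mathcal B$ act pointwise in $\x$, depend smoothly on $(t,\x)$, and are bounded on $\mathsf D\times\R\times\R^d$.

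Fix $\x$ and consider $\beta\partial_t\xi_i'+\mathcal L_i\xi_i'=f$ with zero initial value. The function $\zeta=e^{m_i}\xi_i'$ satisfies the same boundary conditions and
\[
\beta e^{-z_i\psi}\partial_t\zeta-\nabla\cdot(K_ie^{-z_i\psi}\nabla\zeta)=u_if+\beta e^{-z_i\psi}(\partial_tm_i)\zeta .
\]
We test with $|\zeta|^{p-2}\zeta$ and apply Poincar\'e's inequality to $|\zeta|^{p/2}$. For small $\beta$ this gives $\|\xi_i'\|_{L^p}\le C\|f\|_{L^p}$ on $(0,t)\times Z^*$.

Now $\mathcal L_i$ equals $-K_i\Delta$ plus a drift bounded in $L^p(Z^*)$, and the drift is a lower-order perturbation since $p>n$. We rescale time by $\beta$, apply (P1) on overlapping time windows of fixed length, and sum. Using the $L^p$ bound just proved, we obtain
\[
\beta\|\partial_t\xi_i'\|_{L^p(0,t;L^p)}+\|\xi_i'\|_{L^p(0,t;W^{2,p})}\le C\|f\|_{L^p(0,t;L^p)},
\]
uniformly in $\beta$, $t\le T$ and $\x$.

We integrate the $p$-th power of this estimate over $\Sigma$ and combine it with (P2). This bounds $\beta\partial_t\xi'$, $\xi'$ in $\mathsf D$, $\partial_tv'$, $\nabla_{\x}v'$ and $\partial_tw'$ in $L^p((0,t)\times\Sigma)$ by the corresponding norms of $\mathbf f$ and $(v',w')$. In particular,
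\[
\|(v',w')(t)\|_{L^p(\Sigma)}^p\le C\|\mathbf f\|_{L^p}^p+C\int_0^t\|(v',w')\|_{L^p(\Sigma)}^p .
\]
Gronwall's lemma closes the estimate, and Picard iteration in $(v',w')$ gives existence. Differentiating once and then twice in $\x$ produces only terms controlled by the preceding step. This proves \eqref{lin}.

The nonlinear problem is $\mathsf I_\beta\partial_t\W+\mathbb L\W=\mathcal R(\W)$, where
\[
\mathcal R(\W)=-\big(\beta\partial_t\xi_*(v_0,w_0),0,0\big)-\mathcal M(\beta,\U_0+\W)+\mathcal M(0,\U_0)+\mathbb L\W .
\]
Recall that $(A,\mathcal N)$ is smooth on $[0,1]\times\Xtr$ and that the trajectory of $\U_0$ is compact in $X_1$. Therefore $\|\mathcal R(0)\|_{X_0}\le C\beta$ and, for $\beta+\|\W\|_{\Xtr}$ small,
\[
\|D\mathcal R(\W)\W'\|_{X_0}\le C\big(\beta+\|\W\|_{\Xtr}\big)\|\W'\|_{X_1}+C\|\W\|_{X_1}\|\W'\|_{\Xtr}.
\]
The trace theorem in rescaled time gives $\sup_t\|\W\|_{\Xtr}\le C\beta^{-1/p}\|\W\|_\beta$ when $\W(0)=0$. On a ball $\|\W\|_\beta\le C_1\beta$, the map $\mathcal R$ into $L^p(0,T;X_0)$ thus has Lipschitz constant $O(\beta^{1-1/p})$. By \eqref{lin} and the contraction principle, for $C_1$ large and $\beta$ small there is a solution in this ball. It is the solution of Theorem~\ref{thmWP}, so $T^*>T$.

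The norm $\|\W\|_\beta$ controls $(v',w')$ in $W^{1,p}(0,T;W^{2,p}(\Sigma))$, which gives the bounds on $v_\beta$ and $w_\beta$. The bound on $V_\beta$ follows because $V$ is smooth in $(\beta,\xi,v)$ and independent of $\xi$ at $\beta=0$.

(iii) This follows from (ii), the maximum principle for the difference of the bulk potentials, and Theorem~\ref{thmMain}.
\end{proof}

\begin{remark}\label{remEnd}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The classical formulas are a special case of \eqref{HH}. Let $\rho=0$, let $\kappa$ depend only on $y_n$ and equal a constant $\kappa_M$ in $Z$, and let $Z^*=S\times(-1,1)$ and $K_i=K_i(w)$. Then $\psi_v$ depends only on $y_n$ and is affine in $Z$. Gauss' law gives $q=\kappa_MV/2$, and $P_i=|S|K_i/\int_{-1}^1e^{z_i\psi_v}dy_n$. With $u_i^\pm$ denoting the bath concentrations at the faces $y_n=\pm1$, equation \eqref{HH} becomes
\[
-\sigma^\pm\partial_n\Phi^\pm=\frac{\kappa_M}2\,\partial_tV+\sum_i\frac{|S|K_i(w)}2\,z_i^2V\,\frac{u_i^-e^{z_iV}-u_i^+}{e^{z_iV}-1}.
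\]
This is a parallel-plate capacitor together with the Goldman--Hodgkin--Katz currents.
\item The gating law $G$ is part of the microscopic model and is not derived. Assumption (A3) covers the rate functions of \cite{HH} after a cut-off outside a bounded range of voltages and gating values.
\item The results concern a flat membrane, well-prepared data, and the time scale on which the membrane potential evolves. They do not describe the slower change of the bulk concentrations. For general $\beta$ we do not know whether $T^*=\infty$. In Theorem~\ref{thmHH}(iii), $\eps$ must be small in terms of $\beta$. We do not claim that the rate $\eps^{1/4}$ is optimal.
\end{enumerate}
\end{remark}

\end{document}
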